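\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$k$th-order symmetric semi-Riemannian manifolds:\\ structure in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A structure theorem is proven for the semi-Riemannian manifolds with $\nabla^kR=0$, for every $k$, every dimension and every signature. Each of them is locally the product of a semisimple symmetric space and a space obtained from a flat metric by finitely many null extensions of Walker type, each affine in its null coordinates. In particular, all scalar curvature invariants are constant, those containing derivatives vanish, and non-degeneracy of the Ricci tensor at one point forces local symmetry. The non-symmetric spaces have a parallel totally null distribution. In contrast with the Lorentzian case, they need not have a parallel vector field, already for $k=2$ and index two, and they need not admit a complete extension.
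\end{abstract}

\noindent Keywords: higher-order symmetric spaces, semi-Riemannian manifolds, holonomy, parallel null distributions, curvature invariants.

\noindent MSC: 53B30, 53C29, 53C35, 53C50

\section{Introduction}

This paper deals with the semi-Riemannian manifolds $(M,g)$ whose Riemann tensor satisfies
\begin{equation}\label{ksym}
\nabla^kR=0
\end{equation}
for some $k\geq1$. Following Senovilla \cite{S} they will be called \emph{$k$-symmetric}. For $k=1$ they are Cartan's locally symmetric spaces. For $k\geq2$ the published results depend strongly on the signature:
\begin{itemize}
\item for definite metrics, (\ref{ksym}) implies local symmetry \cite{NO,Ta};
\item in Lorentzian signature, Senovilla \cite{S} proved that a non-symmetric 2-symmetric space has a parallel null vector field. These spaces were then classified in \cite{BSS,AG}, and the case $k=3$ in \cite{Ga}. Locally they are products of a plane wave and a Riemannian symmetric space;
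\item in the remaining signatures there are restrictions under genericity or irreducibility assumptions \cite{Ta,S}, surveyed in \cite{S2}, and there are examples, see for instance \cite{ZCA}. The general problem was posed in \cite{S}. I know of no structure theorem for it, even when $k=2$.
\end{itemize}

The Lorentzian proofs use causal tensors, the definiteness of the wave fronts or the list of Lorentzian holonomy algebras, and none of these is available in general. Nor can one expect an explicit list of metrics, since this is out of reach already for $k=1$ \cite{CP,KO}. What can be asked is whether the shape of the Lorentzian answer, a symmetric space times a wave with flat fronts, survives.

The main result, theorem \ref{main}, says that it does. \emph{For every $k$ and every signature, a $k$-symmetric space is locally a product $M_1\times M_0$. The factor $M_1$ is a semisimple symmetric space. The factor $M_0$ has a flag of parallel totally null distributions with flat transverse metric, and its line element has the form (\ref{normal}).} It follows that
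\begin{itemize}
\item the scalar curvature invariants of $M$ are those of the symmetric space $M_1$;
\item if the Ricci tensor is non-degenerate at a single point, $M$ is locally symmetric;
\item if $M$ is not locally symmetric, it has locally a parallel totally null distribution.
\end{itemize}
The last statement cannot be improved to the existence of a parallel vector field, or even of a parallel line field. Example \ref{novector} is a 2-symmetric counterexample of signature $(2,6)$.

The proof starts from the observation that covariant differentiation acts on the finite jet $(R,\nabla R,\dots,\nabla^{k-1}R)$ through a unipotent algebraic group. The conjugacy of Levi factors then turns the reductive part of the holonomy into \emph{isometries} (proposition \ref{isotropy}). This substitutes for the geodesic symmetries, which no longer exist. With these isometries at hand, the remaining obstructions reduce to ordinary differential equations with polynomial coefficients, and they are removed by comparing degrees.

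Throughout, $M$ is connected and $n$-dimensional, $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\Ric$ denotes both the Ricci tensor and the Ricci endomorphism. Endomorphisms act on tensors as derivations, and this action is written with a dot. Holonomy always means restricted holonomy. A locally symmetric space is \emph{semisimple} if its Ricci tensor is non-degenerate. A \emph{scalar invariant} is a complete contraction of a product of tensors $\nabla^jR$. Holomorphic metrics will be used alongside real ones. In both cases a parallel non-degenerate distribution gives a local product decomposition \cite{Wu}.

\section{$k$-symmetric spaces. General results}

\subsection{Polynomial tensor fields}

Let $V$ be the model tangent space, $G$ the identity component of its orthogonal group, and $P$ the bundle of isometries $e:V\to T_xM$. For $X\in V$, let $B_X$ be the horizontal vector field on $P$ which at $e$ projects to $eX$.

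A tensor field is called \emph{polynomial} if its $m$-th covariant derivative vanishes for some $m$. Likewise, a function on $P$, or on a subbundle preserved by parallel transport, is polynomial if for some $m$ it is annihilated by all products of $m$ of the fields $B_X$. A tensor field is polynomial exactly when its components are. Sums, products, contractions and covariant derivatives of polynomial tensor fields are polynomial.

\begin{lemma}\label{curves}
The components of a polynomial tensor field are polynomials in $t$, of degree bounded independently of the curve, along any curve of frames $e(t)$ of either of the following types:
\begin{enumerate}
\item[(i)] $e(t)$ is parallel along a geodesic;
\item[(ii)] $e(t)$ stays at one point and $\dot e=R(eX,eY)\circ e$, for fixed $X,Y\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are the integral curves of $B_X$ and, by the Ricci identity, of $[B_Y,B_X]$.
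\end{proof}

The next lemma is the classical homothety argument, compare \cite{Ta,S}.

\begin{lemma}\label{irred}
A $k$-symmetric space with irreducible holonomy is locally symmetric.
\end{lemma}
\begin{proof}
Suppose that $\nabla^mR\neq0=\nabla^{m+1}R$ with $m\geq1$. The parallel bundle map $X\mapsto\nabla_X\nabla^{m-1}R$ is injective by irreducibility. Tensor representations of the holonomy are completely reducible, so this map has a parallel left inverse. Applying the inverse to $\nabla^{m-1}R$ gives a vector field $\xi$ with $\nabla\xi=\Id$. Being homothetic, $\xi$ preserves the $(1,m+3)$-tensor $\nabla^mR$. However, the Lie derivative of this parallel tensor along $\xi$ is $(m+2)\nabla^mR\neq0$.
\end{proof}

\subsection{The variety of curvature jets}

Let $\mathcal R$ be the space of algebraic curvature tensors on $V$, and put $\mathcal T=\bigoplus_{j<k}(V^*)^{\otimes j}\otimes\mathcal R$. The \emph{jet} of a $k$-symmetric space at a frame is the element $T=(T_0,\dots,T_{k-1})\in\mathcal T$ formed by the components of the tensors $\nabla^jR$. We regard $T_j(Z_1,\dots,Z_j;X,Y)$ as an element of $\mf{so}(V)$. Define linear operators $n_X$ on $\mathcal T$ by
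$$
(n_XT)_j=T_{j+1}(X,\dots),\qquad T_k=0 .
$$
They generate a unipotent algebraic group $N$ normalized by $G$. As a function on $P$, the jet satisfies $B_XT=n_XT$. Hence the jets along any horizontal curve lie in one $N$-orbit, and the Ricci identity reads
\begin{equation}\label{ricci}
T_0(X,Y)\cdot T+[n_X,n_Y]\,T=0 .
\end{equation}

\begin{prop}\label{jets}
\begin{enumerate}
\item[(i)] A $k$-symmetric metric is analytic, and its germ at a point is determined by its jet there. In particular, the stabilizer of the jet in $G$ acts by local isometries.
\item[(ii)] The set $\mathcal X\subset\mathcal T$ of jets of $k$-symmetric germs is algebraic and invariant under $G\ltimes N$. So is the subset of jets of germs whose Ricci endomorphism is everywhere nilpotent.
\item[(iii)] A real $T$ belongs to $\mathcal X$ if and only if (\ref{ricci}) and the second Bianchi identity for $T_1$ hold at every point of $N\cdot T$.
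\end{enumerate}
\end{prop}
\begin{proof}
In normal coordinates $g_y(Y,Y)=\langle J(1),J(1)\rangle$, where
\begin{equation}\label{jacobi}
\ddot J=\sum_{j<k}\frac{t^j}{j!}\,T_j(y,\dots,y;y,J)\,y,\qquad J(0)=0,\quad\dot J(0)=Y .
\end{equation}
This proves (i).

For arbitrary $T\in\mathcal T$ the same formula defines an analytic germ $g_T$, whose Taylor coefficients are polynomials in $T$. One has $T\in\mathcal X$ exactly when the covariant derivatives of the curvature of $g_T$ at the origin are $(T,0,0,\dots)$. These are polynomial conditions, and so is the identical vanishing of $\Ric^n$. If $T$ lies in either set then so does $\exp(tn_X)T$ for small $t$, because it is the jet at a nearby point. By algebraicity this holds for all $t$, and (ii) follows.

Necessity in (iii) follows from (ii). Conversely, consider the structure equations
$$
d\theta=-\omega\wedge\theta,\qquad d\omega=-\omega\wedge\omega+\tfrac12T_0(\theta,\theta),\qquad dT=n_\theta T-\omega\cdot T ,
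$$
where the function $T$ takes values in the given orbit of $G\ltimes N$. Their formal integrability conditions are the two Bianchi identities and (\ref{ricci}). Cartan's existence theorem \cite[Appendix A]{Br} states that such a formally integrable system has a local solution, with $(\theta,\omega)$ a coframe, through any prescribed value of $T$. The solution is locally the frame bundle of a metric with $\nabla^jR=T_j$ and $\nabla^kR=0$.
\end{proof}

By (i), every real germ can be complexified.

\subsection{Holonomy and isotropy}\label{holiso}

In this subsection everything is complex. By analyticity, the holonomy algebra is spanned by all the endomorphisms $T_j(\dots;X,Y)$ \cite{KN}. Let $H$ be the Zariski closure of the holonomy group. For $H$-invariant subspaces $F,F'\subset V$ put
$$
\mf i(F,F')=\operatorname{span}\{T_j(Z_1,\dots,Z_j;X,Y):\ j<k,\ Z_i\in V,\ X\in F,\ Y\in F'\}.
$$
Neither $H$ nor $\mf i(F,F')$ changes when $T$ is replaced by another point of $N\cdot T$. The holonomy group maps $T$ into $N\cdot T$, so $\mf i(F,F')$ is an ideal of the Lie algebra of $H$.

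Recall Mostow's theorem \cite{Mo}: a connected linear algebraic group is the semidirect product $L\ltimes U$ of a reductive subgroup, called a Levi factor, and its unipotent radical. Any two Levi factors are conjugate under $U$.

\begin{prop}\label{isotropy}
Let $T\in\mathcal X$.
\begin{enumerate}
\item[(i)] Some $T'\in N\cdot T$ is fixed by a Levi factor of $H$.
\item[(ii)] There is a connected algebraic group $L\ltimes U\subset G$ whose Lie algebra contains all $T_0(X,Y)$ and whose Levi factor $L$ fixes $T$ itself.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K\subset G$ and $N'\subset N$ be connected algebraic subgroups, with $K$ normalizing $N'$. Let $S$ be the identity component of the stabilizer of $T$ in $K\ltimes N'$, and let $K'$ be its image in $K$. A Levi factor of $S$ maps isomorphically onto a Levi factor $L$ of $K'$. It is therefore a Levi factor of $L\ltimes N'$, and equals $\nu^{-1}L\nu$ for some $\nu\in N'$. Thus $L$ fixes $T'=\nu T$.

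For (i) take $K=H$ and $N'=N$. Since the holonomy group maps $T$ into $N\cdot T$, we have $K'=H$.

For (ii) take $K=G$, and let $N'$ be generated by the operators $[n_X,n_Y]$. By (\ref{ricci}), a flow line of $[n_X,n_Y]$ in $\mathcal X$ satisfies $\dot T=-T_0(X,Y)\cdot T$, so it stays in one $G$-orbit. Hence $T'\in G\cdot T$. The group $\nu S\nu^{-1}$ again has image $K'$, and its Lie algebra contains $T'_0(X,Y)+[n_X,n_Y]$. So the Lie algebra of $K'$ contains all $T'_0(X,Y)$. This proves (ii) for $T'$, and by conjugation for $T$.
\end{proof}

A germ whose jet is as in (i) will be called \emph{centred}. By proposition \ref{jets}(ii), any germ can be replaced by a centred one with the same $H$ and the same ideals $\mf i(F,F')$. Nilpotency of $\Ric$ is preserved in this replacement.

Write $H=L\ltimes U$, and for an ideal $\mf i$ let $\mf l(\mf i)$ be its projection to $\mf l$ along $\mf u$. This is an ideal of $\mf l$, so it acts completely reducibly on $V$. It has the same image as $\mf i$ on every completely reducible subquotient of $V$. Consequently it acts trivially on every subquotient on which $\mf i$ does. On a centred germ it acts by Killing fields vanishing at the base point.

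\section{Non-degenerate and degenerate reducibility}

\subsection{The Riemann tensor at a point}

Proposition \ref{isotropy}(ii) has the following algebraic consequence.

\begin{lemma}\label{alg}
Let $R$ be an algebraic curvature tensor on a complex space $V$. Suppose that $R$ takes values in the Lie algebra of a connected algebraic group $L\ltimes U\subset G$ and is fixed by the Levi factor $L$. Let $E$ be the generalized kernel of $\Ric$ and $W=E^\perp$. Then there are an orthogonal decomposition $W=V_1\oplus\dots\oplus V_l$ and connected subgroups $L_i\subset L$ such that:
\begin{enumerate}
\item[(i)] $L_i$ acts trivially on $V_i^\perp$ and fixes no non-zero vector of $V_i$. Either $V_i$ is irreducible, or it is the sum of two inequivalent totally null irreducible modules and $-\Id_{V_i}\in L_i$;
\item[(ii)] the values of the restriction of $R$ to $W$ span the Lie algebra of $L_0=L_1\cdots L_l$;
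\item[(iii)] $R(W,W,W,E)=0$.
\end{enumerate}
Moreover, if $U$ is trivial and $W=0$, then $R=0$.
\end{lemma}
\begin{proof}
If $U$ is non-trivial, $V^U\cap(V^U)^\perp$ is a non-zero invariant totally null subspace $F$. Repeat this construction in $F^\perp/F$, and choose $L$-invariant null complements at each step. One obtains a grading of $V$, compatible with the metric, in which $\mf l$ has degree zero and $\mf u$ strictly raises the degree. By pair symmetry $R\in S^2(\mf l\oplus\mf u)$. Thus $R$ is the sum of an $L$-invariant curvature tensor $R_0\in S^2\mf l$ of degree zero and terms of positive degree.

The values of $R_0$ span an ideal $\mf l_0$ of $\mf l$, which acts completely reducibly. For the moment define $E$ as the space of its fixed vectors, and $W=\mf l_0V=E^\perp$. With $[Z,Z']=-R_0(Z,Z')$, the space $\mf l_0\oplus W$ is a perfect Lie algebra with an involution. Its radical $\mf r$ is stable under the involution and acts nilpotently. The ideal $\mf r\cap\mf l_0$ then vanishes, because $W$ is faithful and completely reducible. Hence $\mf r\subset W$ and $[\mf r,W]=0$. Since $\mf l_0=[W,W]$, we get $\mf r\subset W\cap E=0$.

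We thus have a semisimple symmetric pair. Its decomposition into minimal ideals stable under the involution gives (i) \cite{He}. When $V_i$ is reducible, the centre of $\mf l_i$ acts on the two summands by opposite non-zero scalars.

The $L_0$-module $W$ is multiplicity-free, so the grading operator is scalar on each irreducible summand. Being skew, it agrees on $W$ with a central element of $\mf l_0$. Therefore the restrictions of $R$ and $\Ric$ to $W$ have degree zero and coincide with those of $R_0$. This gives (ii). It also shows that $\Ric$ is non-degenerate on $W$, where it is a multiple of the Killing form. On $E$ it has only components of positive degree, so it is nilpotent. Thus $E$ and $W$ are the spaces in the statement.

For (iii), fix $X\in E$. The form $R(Z,X,Z',Z'')$ on $W$ is $L_0$-invariant. By (i) it can be non-zero only when all three arguments lie in one irreducible $V_i$. Such a $V_i$ has degree zero, so the $V_i$-block $\psi(Z)$ of $R(Z,X)$ is the restriction of an element of $\mf l$. This element induces a derivation of the semisimple algebra $\mf l_i\oplus V_i$, whence $\psi(Z)\in\mf l_i$. Equivariance now gives $\psi(\psi(Z)Z)=[\psi(Z),\psi(Z)]=0$. If $\psi\neq0$ it is injective, so $\psi(Z)Z=0$. The form is then totally skew, and it vanishes by the first Bianchi identity.

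Finally, $R=R_0$ if $U$ is trivial.
\end{proof}

\subsection{Parallel null distributions}

Let $F$ be a parallel totally null distribution of rank $r$. We recall Walker's coordinates \cite{Wa}. Choose functions $u^1,\dots,u^r$ whose level sets are the leaves of $F^\perp$. Their gradients span $F$, and their Hessians are combinations of the $du^\alpha du^\beta$, so the gradients commute. Take a transversal to $F$ with coordinates $(u^\alpha,x^i)$, and let $v_\alpha$ be the flow parameters of the gradients. Then
\begin{equation}\label{walker}
g=2\,du^\alpha dv_\alpha+A_{\alpha\beta}(u,v,x)\,du^\alpha du^\beta+2\,C_{\alpha i}(u,x)\,du^\alpha dx^i+h_{ij}(u,x)\,dx^idx^j .
\end{equation}
The metrics $h_u$ obtained by fixing $u$ will be called the \emph{screens} of $F$. In the frame $\partial/\partial u^\alpha$, the connection induced on $Q=TM/F^\perp\cong F^*$ has connection form $\Gamma^\gamma_{\alpha\beta}\,du^\alpha$, where
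\begin{equation}\label{gamma}
\Gamma^\gamma_{\alpha\beta}=-\frac12\frac{\partial A_{\alpha\beta}}{\partial v_\gamma}.
\end{equation}

\begin{lemma}\label{screen}
\begin{enumerate}
\item[(i)] $R(F,F^\perp)=0$, $R(F^\perp,F^\perp)F=0$, and $R(F,TM)$ acts trivially on $F^\perp/F$.
\item[(ii)] $R(F,TM)F=0$ if and only if $A$ is affine in $v$.
\item[(iii)] $\Ric$ preserves $F$, and its matrix there is $\frac12\,\partial^2A_{\alpha\beta}/\partial v_\alpha\partial v_\delta$. This is also the trace of $R(\partial_{v_\delta},\partial_{u^\beta})$ on $F$.
\item[(iv)] If $g$ is $k$-symmetric, so are the screens.
\item[(v)] If $A$ is affine in $v$, the scalar invariants of $g$ at $(u,v,x)$ equal those of $h_u$ at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first identity in (i) follows from pair symmetry, the second from the first Bianchi identity, and the third from pair symmetry again. The matrix of $R(\partial_{v_\delta},\partial_{u^\alpha})$ on $Q$ is $\partial\Gamma^\gamma_{\alpha\beta}/\partial v_\delta$. Together with (i) and (\ref{gamma}), this gives (ii) and (iii). The restriction of $\nabla^jR$ to $F^\perp$ is the pull-back of the corresponding tensor of the screen, which gives (iv).

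Statement (v) is an instance of the boost limits of \cite{HHY}. The pull-backs of $g$ under
$$
(u,v,x)\mapsto(u_0+tu,\ v_0+v/t,\ x)
$$
converge with all derivatives to $2\,du^\alpha dv_\alpha+h_{u_0}$ as $t\to0$. Their invariants at $(0,0,x)$ are those of $g$ at $(u_0,v_0,x)$.
\end{proof}

\section{Main results}

\subsection{The semisimple factor}

We first show that the pointwise decomposition of lemma \ref{alg} is parallel. Following a splitting along geodesics in this way is familiar from Szab\'o's work on Riemannian semi-symmetric spaces \cite{Sz}.

\begin{theorem}\label{split}
A $k$-symmetric space of any signature is locally the product of a semisimple symmetric space and a $k$-symmetric space with nilpotent Ricci endomorphism.
\end{theorem}
\begin{proof}
Work on a connected complexified neighbourhood of a point. By proposition \ref{isotropy}(ii), lemma \ref{alg} applies at every point, and the group $L_0$ acts by isometries fixing that point. Restrict to the dense open set where $\dim W$ is maximal. There the characteristic polynomial of $\Ric$ is $z^{\dim E}\chi(z)$ with $\chi(0)\neq0$, and the projector onto $W$ is
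\begin{equation}\label{proj}
\Pi=\bigl(\Id-\chi(\Ric)/\chi(0)\bigr)^n .
\end{equation}
This is a polynomial tensor field divided by a polynomial scalar.

For $X\in E$, the endomorphism $\nabla_X\Pi$ commutes with $L_0$ and interchanges $E$ and $W$, so it vanishes. Hence a geodesic initially tangent to $E$ remains so, and $\Pi$ is parallel along it.

Fix a point and an irreducible $L_0$-summand $I\subset W$. By Schur's lemma there are forms $\kappa$ and $\theta$ on $E$ such that
$$
R(Z,X)Y=\kappa(X,Y)Z,\qquad(\nabla_Z\Pi)X=-\theta(X)Z\qquad(Z\in I,\ X,Y\in E).
$$

\emph{Step 1: $\kappa(X,X)=0$.} Let $\gamma$ be the geodesic with $\dot\gamma(0)=X\in E$. It is fixed pointwise by $L_0$. So for $Z\in I$, transported parallelly, we have $R(Z,\dot\gamma)\dot\gamma=\kappa(t)Z$ and $(\nabla_Z\Pi)\dot\gamma=-\theta(t)Z$, and $\kappa(t)$ is a polynomial. Each solution of $\ddot j=-\kappa j$ gives a Jacobi field $jZ$. For a corresponding geodesic variation $\gamma_s$,
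$$
\nabla_{\partial_s}(\Pi\dot\gamma_s)\big|_{s=0}=(\dot j-\theta j)\,Z .
$$
By (\ref{proj}) and lemma \ref{curves}(i), the components of $\Pi\dot\gamma_s$ in parallel frames are quotients of polynomials in $t$ of bounded degree, with coefficients holomorphic in $s$. They vanish for $s=0$. Hence $\dot j-\theta j$ is a rational function of $t$.

Let $a$ be the solution with $a(0)=1$ and $\dot a(0)=\theta(X)$. It comes from a variation through geodesics tangent to $E$, so $\dot a=\theta a$. For the solution with $j(0)=0$ and $\dot j(0)=1$, constancy of the Wronskian gives $\dot j-\theta j=1/a$. Thus $a$ is rational, and the polynomial $\kappa=-\ddot a/a$ tends to zero at infinity. Therefore
\begin{equation}\label{a}
\kappa(X,X)=0,\qquad a(t)=1+\theta(X)\,t .
\end{equation}

\emph{Step 2: $\kappa=0$.} Take $X,Y\in E$ and $Z\in I$, and let $e(t)$ be the curve of lemma \ref{curves}(ii). Write $X(t),Y(t),Z(t)$ for the images of these vectors under $e(t)$. Then
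$$
\dot X=R(X,Y)X,\qquad\dot Y=R(X,Y)Y,\qquad\dot Z=R(X,Y)Z .
$$
The first two vectors stay in $E$ and the third in $I$, since $R(E,E)$ commutes with $L_0$.

Replace the initial value $X$ by $X+sZ$ and linearize the first two equations at $s=0$. The variations of $X(t)$ and $Y(t)$ are multiples of $Z(t)$. By step 1, the first of them, $j(t)Z(t)$, satisfies
$$
\dot j=\kappa\bigl(Y(t),X(t)\bigr)\,j,\qquad j(0)=1 .
$$
The coefficient is a component of $R$ in the frame $e(t)$, hence a polynomial in $t$. The function $j$ is the $s$-derivative of a component of $\Pi X_s(t)$ in the frame $e_s(t)$. It is a polynomial too, because the denominator in (\ref{proj}) is now constant. Comparing degrees gives $\kappa(Y,X)=0$.

\emph{Step 3: $\Pi$ is parallel.} The components of $R$ with exactly one, two or three arguments in $W$ and the others in $E$ all vanish. This follows respectively from $L_0$-invariance, from step 2 with the first Bianchi identity, and from lemma \ref{alg}(iii). It holds at every point of our open set.

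Choose $Z\in I$, and $Z'$ in an irreducible summand $I'$, with $R(Z,Z')\neq0$. Transport them along $\gamma$, and let $\theta'$ and $a'$ be the functions associated with $I'$. The $W$-component of $\nabla_ZX$ is $\theta(X)Z$ for any section $X$ of $E$. The second Bianchi identity therefore gives
$$
(\nabla_{\dot\gamma}R)(Z,Z')=-(\theta+\theta')\,R(Z,Z')\qquad\text{on }W .
$$
So $aa'R(Z,Z')$ is a non-zero constant. All three factors are polynomial in $t$, hence $a$ is constant. By (\ref{a}), $\theta=0$. Since $\nabla_Z\Pi$ is self-adjoint and interchanges $E$ and $W$, it follows that $\nabla\Pi=0$.

\emph{Step 4: the factor tangent to $W$ is symmetric.} By lemma \ref{alg}, the projectors $\Pi_i$ onto the $V_i$ span the space of self-adjoint endomorphisms of $W$ commuting with $R(W,W)$. On a dense open set these spaces form a holomorphic bundle, and there the $\Pi_i$ are locally holomorphic. Each $\nabla\Pi_i$ is an $L_0$-invariant 3-tensor having one argument in $V_i$ and another in some $V_j$ with $j\neq i$. Such a tensor is zero. So the factor splits further into factors tangent to the $V_i$.

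If $V_i$ is reducible, the isometry with differential $-\Id_{V_i}$ forces $\nabla R=0$ on that factor. If it is irreducible, the holonomy contains $L_i$ and lemma \ref{irred} applies.

The characteristic polynomial of $\Ric$ is thus constant on an open set, and by analyticity everywhere. So $\Pi$ is defined on all of $M$, it is real and parallel, and $\nabla R$ vanishes on its image.
\end{proof}

\subsection{Spaces with nilpotent Ricci endomorphism}

For the second factor we want to show that $A$ in (\ref{walker}) is affine in $v$ when $F$ is minimal. One family of metrics is not excluded by its Ricci tensor, and it is convenient to deal with it first.

Put $\varphi=u^\alpha v_\alpha$ and $\tau=v_\alpha du^\alpha$. Given a constant symplectic form $\eps$ in the variables $u$, put $\sigma=\eps(u,du)$. A prime on a function denotes $\partial/\partial\varphi$, and $\bar X$ is the image of $X$ in $Q$.

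\begin{lemma}\label{symp}
Let (\ref{walker}) be a holomorphic $k$-symmetric metric near the origin, with
$$
A=a(\varphi,x)\,\sigma^2+2\,b(x)\,\sigma\tau .
$$
Then $a''=0$.
\end{lemma}
\begin{proof}
Let $\xi$ be the section $u^\alpha\partial_{u^\alpha}$ of $Q$, and let $\Omega$ be the curvature of $Q$. By (\ref{gamma}), with $f=-a'/2$ and $\beta=-b/2$,
$$
\Gamma(X,Y)=f\,\sigma(X)\sigma(Y)\,\xi+\beta\bigl(\sigma(X)\bar Y+\sigma(Y)\bar X\bigr).
$$
We have to prove that $f'=0$.

\emph{Step 1: $\beta=0$.} At a point with $u=0$,
$$
\Omega(X,Y)\bar Z=\beta\bigl(2\eps(X,Y)\bar Z+\eps(X,Z)\bar Y-\eps(Y,Z)\bar X\bigr).
$$
Along the curve of lemma \ref{curves}(ii), the function $w=\beta\,\eps(X(t),Y(t))$ therefore satisfies $\dot w=6w^2$. It is a polynomial, because $\tr\Omega(X,Y)=(2r+2)w$. So $w=0$, and $\beta=0$.

It follows that $\eps$ is parallel and $\nabla_X\xi=\bar X$. Thus $\xi$ and $\sigma$ are polynomial.

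\emph{Step 2: the tensor $\Psi=f\,\sigma\otimes\sigma\otimes\sigma$ is polynomial.} If $\bar X=\xi$, one computes
\begin{equation}\label{euler}
\eps\bigl(\Omega(X,Y)\bar Z,Z'\bigr)=(Xf+4f)\,\sigma(Y)\sigma(Z)\sigma(Z')=(\nabla_X\Psi+\Psi)(Y,Z,Z').
\end{equation}
Work on the bundle of frames which map a fixed subspace of $V$ onto $F$. Choose $X_1,\dots,X_r\in V$ projecting to a basis of $Q$, and let $\xi^\alpha$ be the components of $\xi$ in this basis. Put $B_\alpha=B_{X_\alpha}$ and $D=\xi^\alpha B_\alpha$. By (\ref{euler}), $(D+1)\psi$ is a polynomial function for each component $\psi$ of $\Psi$.

Since $B_\alpha\xi^\beta=\delta_\alpha^\beta$, induction gives
$$
D(D-1)\cdots(D-j+1)=\xi^{\alpha_1}\cdots\xi^{\alpha_j}B_{\alpha_1}\cdots B_{\alpha_j}.
$$
For large $j$ this operator annihilates any given polynomial function. Hence $D+1$ is invertible on the space of polynomial functions. It is also injective on holomorphic germs at a frame over the origin, because it multiplies the leading term of order $j$ in the $\xi^\alpha$ by $j+1$. So $\psi$ is polynomial.

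Along any geodesic $\gamma$, the number $\ell=\sigma(\dot\gamma)$ is constant and
\begin{equation}\label{geo}
\ddot u=-\ell^2f\,u .
\end{equation}
Furthermore,
$$
\Psi(\dot\gamma,\dot\gamma,\dot\gamma)=\ell^3f,\qquad(\nabla_Y\Psi)(\dot\gamma,\dot\gamma,\dot\gamma)=\ell^3\,df(Y)+3\ell^2f\,\eps(Y,\dot\gamma).
$$
So if $\ell\neq0$, then $f\circ\gamma$ and the components of $\grad f$ in a parallel frame are polynomials in $t$ of bounded degree.

Assume now that $f'\not\equiv0$. Let $d\geq0$ be the largest degree of $f\circ\gamma$ among the geodesics with $\ell\neq0$. A generic geodesic has $\ell\neq0$, $\deg(f\circ\gamma)=d$ and $f'(\gamma(0))\neq0$. Fix one, parametrized so that $\ell=1$. For every Jacobi field $J$ along it, $df(J)$ is a polynomial of degree at most $d$, being the derivative of $f\circ\gamma_s$ in a geodesic variation.

\emph{Step 3: the Jacobi field with $J(0)=0$ and $\dot J(0)=\grad f$ is polynomial in a parallel frame.} Write the Jacobi equation as a first-order system for $(J,\dot J)$. Let $\mathcal A(t)$ be its matrix, which is polynomial, and $\Phi(t)$ its fundamental solution, which is symplectic. Put $y(t)=(0,\grad f)$ and $z=\Phi^{-1}y$.

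The symplectic product of $y$ with an arbitrary solution is $\pm df(J)$. Hence $z$ is a polynomial of degree at most $d$. Each $\Phi z^{(j)}=(d/dt-\mathcal A)^jy$ is polynomial. By Taylor's formula so is
$$
\Phi(t)\,y(0)=\sum_{j\leq d}\frac{(-t)^j}{j!}\,\Phi(t)\,z^{(j)}(t).
$$

\emph{Step 4: the contradiction.} For this Jacobi field put $\eta=du(J)$ and $q=\sigma(J)=\eps(u,\eta)$. By step 3, $q$ is a polynomial. We have $\eta(0)=0$ and $\dot\eta(0)=\partial f/\partial v=f'u$. The variation $\eps(\eta,\dot u)+\eps(u,\dot\eta)$ of the constant $\ell$ is therefore zero, and (\ref{geo}) linearizes to $\ddot\eta=-f\eta-df(J)\,u$. Differentiating $q$ three times gives
$$
\dot q=2\eps(\dot u,\eta),\qquad\ddot q=-2fq+2\eps(\dot u,\dot\eta),\qquad\dddot q+4f\dot q+2\dot fq=2\,df(J).
$$
Since $\ddot q(0)=-2f'\neq0$, the degree $p$ of $q$ is at least 2. In the last equation, the coefficient of $t^{d+p-1}$ on the left is $4p+2d$ times the product of the leading coefficients of $f$ and $q$. The left side thus has degree greater than $d$, while the right side has degree at most $d$.
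\end{proof}

Recall that the $j$-th prolongation $\mf f^{(j)}$ of $\mf f\subset\mf{gl}(F)$ consists of the symmetric $(j+1)$-linear maps on $F$, with values in $F$, which become elements of $\mf f$ when $j$ arguments are fixed. We use the following theorem of Cartan, see \cite{SS,KNa}.

\medskip\noindent
\emph{Let $\mf f$ be an irreducible complex linear Lie algebra with $\mf f^{(1)}\neq0$. Then either $\mf f$ contains the identity and $\mf f^{(2)}=0$, or $\mf f$ is one of $\mf{gl}(F)$, $\mf{sl}(F)$, $\mf{sp}(F)$ and $\mf{sp}(F)\oplus\mathbb C\,\Id$.}

\begin{theorem}\label{affine}
Consider a real or holomorphic $k$-symmetric germ with nilpotent Ricci endomorphism. Let $F$ be a parallel totally null distribution on which the holonomy acts completely reducibly. Then $R(F,TM)F=0$.
\end{theorem}
\begin{proof}
We may complexify. If $F'$ and $F''$ are distinct summands in a decomposition of $F$ into irreducible subspaces, lemma \ref{screen}(i) gives $R(F',TM)F''\subset F'\cap F''=0$. So we may take $F$ irreducible.

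The assertion is that the image $\mf f$ of $\mf i=\mf i(F,V)$ in $\mf{gl}(F)$ is zero. This depends only on the $N$-orbit of the jet, so we may also assume the germ centred. Suppose that $\mf f\neq0$.

By the first Bianchi identity, $v\mapsto R(v,X)|_F$ belongs to $\mf f^{(1)}$, and it is non-zero for some $X$ at some point. Now $\mf f$ is an ideal of an irreducible algebra, so $F$ is a sum of isomorphic faithful irreducible $\mf f$-modules. There is only one summand. Indeed, for $\psi\in\mf f^{(1)}$ and $v,v'$ in different summands, $\psi(v)v'=\psi(v')v$ lies in both, and this would force $\psi=0$. Hence Cartan's theorem applies to $\mf f$.

By lemma \ref{screen}(i) and subsection \ref{holiso}, the algebra $\mf l(\mf i)$ acts by Killing fields vanishing at the base point. It acts as $\mf f$ on $F$ and trivially on $F^\perp/F$. Choose an invariant splitting $V=F\oplus E\oplus Q$ with $F^\perp=F\oplus E$. In the construction of (\ref{walker}), let $u$ restrict to normal coordinates on $\exp Q$, use the transversal $\exp(E\oplus Q)$, and let $x$ be the $E$-part of the normal coordinates on it. Then $\mf f$ acts linearly on $v$, dually on $u$ and trivially on $x$, and it preserves $A$.

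\emph{Case 1: $\Id\in\mf f$ and $\mf f^{(2)}=0$.} By the two Bianchi identities, $(v,v',v'')\mapsto(\nabla_vR)(v',X)v''$ lies in $\mf f^{(2)}$. So $A$ has degree at most two in $v$. Invariance under $\Id$ means that in every monomial of $A_{\alpha\beta}$ the degree in $v$ exceeds the degree in $u$ by two. Thus $A_{\alpha\beta}$ is a quadratic form in $v$ with coefficients depending on $x$ only.

By lemma \ref{screen}(iii), the matrix of $\Ric|_F$ then depends only on $x$, so it commutes with $\mf f$. It is scalar and nilpotent, hence zero. By the same lemma all $R(v,X)|_F$ are traceless, and so are their covariant derivatives. This contradicts $\Id\in\mf f$.

\emph{Case 2: $\mf f$ is one of the four classical algebras.} For each $x$, the expression $A_{\alpha\beta}(u,v,x)Y^\alpha Y^\beta$ is an invariant of two vectors $u,Y$ and a covector $v$. The first fundamental theorem of invariant theory \cite{We} gives
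$$
A=a\,\sigma^2+2b\,\sigma\tau+c\,\tau^2 ,
$$
with $a,b,c$ holomorphic in $(\varphi,x)$. Here $a=b=0$ unless $\mf f=\mf{sp}(F)$, and $\mf{sl}(2)$ is counted as symplectic. One finds
$$
\frac{\partial A_{\alpha\beta}}{\partial v_\alpha}=\tilde b\,\sigma_\beta+\tilde c\,v_\beta,\qquad\tilde b=\varphi b'+(r+1)b,\quad\tilde c=\varphi c'+(r+1)c .
$$
Hence $0=2\tr(\Ric|_F)=\varphi\tilde c'+r\tilde c$. The operators $\varphi\,\partial_\varphi+j$ with $j>0$ are injective on power series, so $c=0$.

If $\mf f\neq\mf{sp}(F)$, this gives $A=0$. If $\mf f=\mf{sp}(F)$, then $\mf f$ is traceless and $\Ric|_F=0$ by lemma \ref{screen}(iii). So $\tilde b'=0$, whence $b'=0$, and lemma \ref{symp} gives $a''=0$. In both cases $A$ is affine in $v$, which contradicts $\mf f\neq0$.
\end{proof}

\begin{coro}\label{flat}
A $k$-symmetric germ with nilpotent Ricci endomorphism and completely reducible holonomy is flat.
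\end{coro}
\begin{proof}
After complexification the germ is a product of factors of two kinds. Those with irreducible holonomy are symmetric by lemma \ref{irred}. They are flat by the last statement of lemma \ref{alg}, applied with $L=H$. For the others, $TM=F\oplus F'$ with both summands parallel, irreducible and totally null. Here $R(F,F)=R(F',F')=0$, and $R(F,F')$ annihilates both summands by theorem \ref{affine}.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{main}
Let $(M,g)$ be a $k$-symmetric semi-Riemannian manifold, with arbitrary $k$, dimension and signature. Every point has a neighbourhood isometric to a product $M_1\times M_0$, where $M_1$ is a semisimple locally symmetric space and $M_0$ is a $k$-symmetric space all of whose scalar invariants vanish. Either factor may be a point.

Moreover, let $0=F_0\subset F_1\subset\dots\subset F_m$ be any maximal flag of parallel totally null distributions of $M_0$. There are local coordinates $(u_1,v_1,\dots,u_m,v_m,x)$, where $u_a$ and $v_a$ have $\dim(F_a/F_{a-1})$ components each, in which the metric of $M_0$ is
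\begin{equation}\label{normal}
g_0=2\sum_{a=1}^m du_a^\alpha\Bigl(dv_{a\alpha}-v_{a\gamma}\,\Gamma^{\gamma}_{a\,\alpha\beta}\,du_a^\beta+\omega_{a\alpha}\Bigr)+\sum_i\pm(dx^i)^2 .
\end{equation}
The functions $\Gamma^\gamma_{a\,\alpha\beta}$ and the 1-forms $\omega_{a\alpha}$ involve neither $v_1,\dots,v_a$ nor their differentials, and $F_a$ is spanned by $\partial_{v_1},\dots,\partial_{v_a}$.
\end{theorem}
\begin{proof}
Take the product of theorem \ref{split}. We claim that on $M_0$
\begin{equation}\label{flag}
R(F_{a+1},F_a^\perp)F_{a+1}\subset F_a\quad(a<m),\qquad R(F_m^\perp,F_m^\perp)F_m^\perp\subset F_m .
\end{equation}
Put $W_a=F_{a+1}/F_a$ for $a<m$, and $W_m=F_m^\perp/F_m$. By maximality, the former are irreducible and every invariant subspace of the latter is non-degenerate. So all $W_a$ are completely reducible, and they remain so after complexification. Conditions (\ref{flag}) are equivalent to the same conditions on the ideals $\mf i(F_{a+1},F_a^\perp)$ and $\mf i(F_m^\perp,F_m^\perp)$. It is therefore enough to prove them for a centred complex germ.

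First we show that the holonomy of each screen of $F_a$ also acts completely reducibly on $W_a$. The ideal $\mf i=\mf i(F_a^\perp,F_a^\perp)$ annihilates $F_a$, so $\mf l(\mf i)$ acts trivially on $V/F_a^\perp$. The common zero set of the corresponding Killing fields is then transverse to $F_a^\perp$, and it meets every nearby leaf. Hence $\mf l(\mf i)$ acts isometrically, with a fixed point, on every screen. It normalizes the holonomy algebra of the screen at that point. On $W_a$ this holonomy algebra lies in the image of $\mf i$, which is the image of $\mf l(\mf i)$. It is thus an ideal of a completely reducible algebra, and is completely reducible.

Now argue by induction on $a$. The screen of $F_0$ is $M_0$ itself. If the screens of $F_a$ have nilpotent Ricci endomorphism and $a<m$, theorem \ref{affine} applies to the distribution $W_a$ on each of them. This gives the first part of (\ref{flag}) for that $a$. By lemma \ref{screen}(v), applied to the traces of the powers of $\Ric$, the screens of $F_{a+1}$ have nilpotent Ricci endomorphism as well. At the last stage, corollary \ref{flat} shows that the screens of $F_m$ are flat. This proves (\ref{flag}).

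Return to the real metric. Introduce the coordinates (\ref{walker}) for $F_1$, then for $F_2/F_1$ on its screens, and so on. Finish with normal coordinates on the flat screens of $F_m$. Each construction depends smoothly on the preceding variables $u_1,\dots,u_a$. That dependence only adds terms which have one of $du_1,\dots,du_a$ as a factor and are free of $v_1,\dots,v_a$, and these are absorbed in $\omega_1,\dots,\omega_a$. By (\ref{flag}) and lemma \ref{screen}(ii), the metric is affine in the new variables $v$ at each stage. This gives (\ref{normal}). Applying lemma \ref{screen}(v) $m$ times shows that the scalar invariants are those of a flat metric.
\end{proof}

\begin{coro}
Let $(M,g)$ be $k$-symmetric, of any signature.
\begin{enumerate}
\item[(i)] All scalar invariants are constant, and those containing a derivative of $R$ vanish.
\item[(ii)] If the Ricci tensor is non-degenerate at one point, then $M$ is locally symmetric. This applies in particular to Einstein spaces which are not Ricci-flat.
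\item[(iii)] If $M$ is simply connected and not locally symmetric, it has a non-zero parallel totally null distribution.
\end{enumerate}
\end{coro}
\begin{proof}
A complete contraction which does not factorize is additive under products of manifolds. So the invariants of $M$ are those of $M_1$, which gives (i). In (ii) the factor $M_0$ is a point, since the characteristic polynomial of $\Ric$ is constant. In (iii) $M_0$ is not flat, so $m\geq1$. The distribution $F_1$ extends to $M$, because the local and restricted holonomy groups of an analytic metric coincide \cite{KN}.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item[(i)] For a definite metric $m=0$, and the classical theorem of \cite{NO,Ta} is recovered.
\item[(ii)] Like Brinkmann's form in \cite{S}, the form (\ref{normal}) is necessary for (\ref{ksym}) but not sufficient. The germs which actually occur are given by the algebraic equations of proposition \ref{jets}(iii), and their metrics by (\ref{jacobi}).
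\item[(iii)] There are many of them. Take $g=2\,du^\alpha dv_\alpha+A_{\alpha\beta}(u)\,du^\alpha du^\beta$. The $du^\alpha$ are parallel, and $R$ is a combination of their products with coefficients linear in the second derivatives of $A$. So any polynomials $A_{\alpha\beta}$ of degree at most $k+1$ give a $k$-symmetric metric.
\end{enumerate}

\subsection{2-symmetry. Limits of the Lorentzian analogy}

For $k=2$ the jet is a pair $(R,S)$, where $S$ stands for $\nabla R$ and satisfies the second Bianchi identity. Its $N$-orbit consists of the pairs $(R+S_Z,S)$, and the operators $n_X$ commute. Expanding (\ref{ricci}) in powers of $Z$, proposition \ref{jets} shows that $(R,S)$ defines a 2-symmetric germ if and only if, for all $X,Y,Z$,
\begin{gather}
R(X,Y)\cdot R=0,\qquad R(X,Y)\cdot S=0,\qquad S_Z(X,Y)\cdot S=0,\qquad S_{S_Z(X,Y)Z}=0,\label{two1}\\
S_Z(X,Y)\cdot R+S_{R(X,Y)Z}=0.\label{two2}
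\end{gather}

\begin{example}[\emph{no parallel line field, signature $(2,6)$}]\label{novector}
Let $\rho$ be the representation of $\mf{so}(3)$ on the space $\mf r$ of real symmetric $3\times3$ matrices, with the trace form. Form the double extension $\mf{so}(3)\oplus\mf r\oplus\mf{so}(3)^*$ \cite{MR}. In it $\mf{so}(3)$ acts naturally on each summand, the bracket $\mf r\times\mf r\to\mf{so}(3)^*$ is $[\zeta,\zeta'](X)=\langle\rho(X)\zeta,\zeta'\rangle$, and the other brackets vanish. The invariant metric is the trace form plus the duality pairing.

Define an involution as conjugation by $\diag(1,1,-1)$, with an extra sign on $\mf r$. Its $(-1)$-eigenspace is $V=Q\oplus E\oplus F$. Here $F=Q^*$, and $E$ is the 4-dimensional space of block-diagonal matrices. A vector $X\in Q=\mathbb R^2$ acts on $\mathbb R^3$ by $e_3\mapsto X$ and $Y\mapsto-(X\cdot Y)e_3$ for $Y\in\mathbb R^2$. Let $R(X,Y)Z=-[[X,Y],Z]$. This is the curvature of a symmetric space of signature $(2,6)$, so $R(X,Y)\cdot R=0$.

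Let $\eps$ be the area form of $Q$, and define $s:Q\times Q\to E$ by
$$
s(Z,Z')=\tfrac12\bigl(ZZ'^{\,T}+Z'Z^T\bigr)-(Z\cdot Z')\diag(\tfrac12,\tfrac12,1).
$$
This map is symmetric and $SO(2)$-equivariant. Direct calculation gives two identities of Codazzi and Gauss type,
\begin{equation}\label{gc}
\rho(X)s(Z,Y)=\rho(Y)s(Z,X),\qquad\langle s(e_1,e_1),s(e_2,e_2)\rangle=|s(e_1,e_2)|^2=\tfrac12 .
\end{equation}
Put $S_Z(X,Y)Z'=\eps(X,Y)\,s(Z,Z')$ for arguments in $Q$, and let all components not determined from these by the curvature symmetries be zero. The Bianchi identities hold because $\dim Q=2$ and $s$ is symmetric.

For a linear map $a:Q\to E$, let $\hat a$ be the skew endomorphism which equals $a$ on $Q$, maps $E$ to $F$ and annihilates $F$. Then $\hat a\cdot S=0$ if and only if
$$
\langle s(Z,e_1),ae_2\rangle=\langle s(Z,e_2),ae_1\rangle\qquad\text{for all }Z\in Q .
$$
The values of $R$ and $S$ are combinations of three kinds of elements: the generator of $SO(2)$; elements of $\Lambda^2F$; and the $\hat a$ with $a=\rho(\cdot)\zeta$ for an off-diagonal $\zeta$, or with $a=s(Z,\cdot)$. The first two kinds annihilate both $R$ and $S$. The third annihilates $S$ by (\ref{gc}). Also $S_Z=0$ for $Z\in E\oplus F$, a space containing the images of all $S_Z(X,Y)$. So (\ref{two1}) holds.

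Both terms of (\ref{two2}) vanish unless $X,Y,Z\in Q$. In that case it suffices to evaluate them on $X',Y',Z'\in Q$. For $a=s(Z,\cdot)$, the first identity in (\ref{gc}) gives $R(aX',Y')+R(X',aY')=0$. Therefore, by equivariance,
$$
(\hat a\cdot R)(X',Y')Z'=s\bigl(Z,R(X',Y')Z'\bigr)-R(X',Y')s(Z,Z')=-s\bigl(R(X',Y')Z,Z'\bigr).
$$
Since $R(X',Y')=\eps(X',Y')R(e_1,e_2)$, this is (\ref{two2}). We obtain a 2-symmetric space with $\nabla R\neq0$.

A holonomy-invariant line is fixed by $SO(2)$, so it is spanned by some $\zeta=\diag(\lambda,\lambda,\mu)\in E$. It must be annihilated by the nilpotent elements $\hat a$ above. Those coming from $R$ give $\lambda=\mu$. Those coming from $S$ then give $\lambda=0$, because $\tr s(e_1,e_1)=-1$. Thus there is no parallel line field.
\end{example}

The Lorentzian 2-symmetric spaces are locally isometric to complete ones \cite{BSS}, as are all locally symmetric spaces. This also fails in higher index. The mechanism is that of Kowalski's locally homogeneous example \cite{Ko}.

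\begin{example}[\emph{no complete extension, signature $(5,5)$}]
Let $\Sigma$ be a ball in $S^2\times S^2$, and choose a 1-form $\beta$ on it with $d\beta=\omega_1+\sqrt2\,\omega_2$, where the $\omega_i$ are the two area forms. Let $g_\Sigma$ be the Riemann extension metric on $T^*\Sigma$. It is locally symmetric, and its curvature vanishes whenever two arguments are vertical \cite{PW}. On $T^*\Sigma\times\mathbb R^2$ put
$$
g=g_\Sigma+2\,du\,(dv+\beta).
$$
Let $F=F^\perp$ be spanned by $\partial_v$ and the vertical vectors. Let $\nabla^c$ be the metric connection which makes $\partial_u$ and $\partial_v$ parallel and equals that of $g_\Sigma$ on their orthogonal complement. Its torsion is $d\beta\otimes\partial_v$. Hence $K=\nabla-\nabla^c$ is a $\nabla^c$-parallel section of $F^{\otimes3}$, and $R$ equals the curvature of $\nabla^c$.

It follows that $\nabla R=K\cdot R$ is a $\nabla^c$-parallel section of $F^{\otimes5}$, and $K$ annihilates it. So $\nabla^2R=0$. On the other hand $(\nabla_XR)(Y,Z,Z',\partial_u)=\pm\frac12\,d\beta(X,R(Y,Z)Z')$, which is not identically zero.

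Suppose that a neighbourhood of a point $o$ of the zero section embeds as an open set in a geodesically complete 2-symmetric space, which we may take simply connected. That space is analytic, so local Killing fields extend to complete ones \cite{KN}. The rotations of the two spheres, lifted by means of their moment maps, and $\partial_v$ then generate an action of $SU(2)\times SU(2)\times\mathbb R$.

Let $\xi_1,\xi_2$ be the lifted rotations about the projection of $o$. With suitable signs, $\xi_1+\partial_v$ and $\xi_2+\sqrt2\,\partial_v$ vanish at $o$. So the stabilizer of $o$ contains the dense subgroup $4\pi(\mathbb Z+\sqrt2\,\mathbb Z)$ of $\mathbb R$. Being closed it contains $\mathbb R$, which is impossible since $\partial_v\neq0$.
\end{example}

\section{Future work and open problems}

Theorem \ref{main} confines all the freedom in the non-symmetric solutions of (\ref{ksym}) to the coefficients $\Gamma_a$ and $\omega_a$ of (\ref{normal}). It does not enumerate them up to isometry. Such a list would include the classification of symmetric spaces, which is available only for small index \cite{CP,KO}. Index two is the natural next case, and example \ref{novector} shows that it contains more than plane waves.

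A second question is whether $\nabla R$ always takes values in the Lie algebra of the unipotent radical of $H$. If so, the curvature of every irreducible subquotient of the tangent bundle is parallel, which would further restrict the $\Gamma_a$.

Finally, it would be interesting to characterize the $k$-symmetric germs which have a complete extension, and in particular to know whether non-discrete periods, as in the last example, are the only obstruction.

\end{document}
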